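\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\smanc}{\mathcal{S}_{\textit{ann-nc}}(p_1,\ldots,p_l)}
\newcommand{\nmanc}{NC_{ann}(p_1,\ldots,p_l)}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}}
\newcommand{\QED}{\ {\bf QED}\par}

\begin{document}

\title{Crossing patterns for multi-annular permutations and partitions,
in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mingo and Nica showed that the geodesic condition for a permutation on an
annulus is equivalent to the absence of certain crossing patterns, and asked
for such a theorem on $l$ circles. We give the complete list of patterns for
every $l$ and confirm the sizes which they predicted. More generally, the
fact that a permutation has genus at least $g$ is visible on $2l+4g-2$ points
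from $l+2g-1$ orbits, and both numbers are optimal.

We then treat partitions, whose blocks carry no cyclic order. The optimal
number of blocks is again $l+2g-1$, for all $l$ and $g$. We list all the
minimal crossing partitions; they have at most $2l+2$ points. In high genus,
however, the bound $2l+4g-2$ fails by a factor of two. We prove that
$4l+8g-6$ points always suffice, and that this is asymptotically optimal as
$g\to\infty$, uniformly for $1\le l\le 2g$.
\end{abstract}

\section{Introduction}

The non-crossing partitions of Kreweras \cite{K} have two very different
descriptions. One is local: no four points form a crossing. The other, due to
Biane \cite{B}, is global: the associated permutation lies on a geodesic
between the identity and the long cycle in the Cayley graph of the symmetric
group.

Mingo and Nica \cite[Theorem 6.1]{MN} proved that there is such an equivalence
for permutations of points marked on the two circles of an annulus, with local
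conditions on at most six points. For a multi-annulus with $l\ge3$ circles
they left the corresponding statement open \cite[Problems 8.4 and 8.5]{MN}, and
suggested that $2l+2$ points from $l+1$ orbits should be enough. Later work
uses the geodesic condition as the definition in this generality (see e.g.\
\cite{MS}, \cite{NO}). The lack of a local description beyond two circles was
noted again by Arizmendi, Mu\~noz George and Sigarreta \cite[Section 5]{AMS},
who showed by other means that the non-crossing property passes to subsets.

\medskip

In this paper we determine how local the condition is, for any number of
circles, on an orientable surface of any genus, and for partitions as well as
for permutations.

\medskip

Permutations are treated in Section 3. We show that genus at least $g$ can
always be detected on $2l+4g-2$ points belonging to $l+2g-1$ orbits, and that
neither number can be lowered (Theorem 3.2). For $g=1$ these are the numbers
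predicted in \cite{MN}. The crossing patterns all arise from five basic ones by
a single operation (Theorem 3.4). This solves Problem 8.4 of \cite{MN} and
answers Problem 8.5.2 positively. The answer to Problem 8.5.1 is negative for
every $l\ge3$ (Proposition 3.6). The tool in this section is a standard one in
topological graph theory: edges of a map are deleted until one face remains.

\medskip

Partitions require new arguments. The genus of a partition is the minimum over
all the ways of ordering its blocks cyclically, and different orderings may
fail in different places. A local criterion was missing even for the annulus
\cite[Remark 4.3.1]{MN}. Our main result here, Theorem 4.2, is of Helly type:
{\em the blocks of a partition can be drawn disjointly on a surface with $l$
boundary circles and $g-1$ handles as soon as every $l+2g-1$ of them can.} This
number is optimal. For $g=1$ we also find all the minimal obstructions, and see
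that $2l+2$ points suffice (Theorem 5.2). With at most four circles the
obstructions are matchings. From five circles on, Kuratowski graphs appear.

These results suggest that $2l+4g-2$ points should suffice for partitions in
every genus. We show in Section 6 that this is false. If $N(l,g)$ is the number
of points that is really needed, then
\[
N(l,g)\le 4l+8g-6 \ \mbox{ always, and }\
N(l,g)=(1-o(1))(4l+8g)\ \mbox{ for } l\le 2g,\ g\to\infty .
\]
We do not determine the exact value of $N(l,g)$ for $g\ge2$.

\medskip

In graph-theoretic language, a partition gives a graph in which the cyclic
order of the edges is prescribed at some of the vertices. The closest result of
this kind known to us is the Kuratowski-type theorem of Jel\'\i nek,
Kratochv\'\i l and Rutter \cite{JKR}, where a plane embedding of a whole
subgraph is prescribed. Our Section 5 follows their plan of reducing along
cuts of size one and two. Dubois \cite{D} bounds the obstructions on a surface
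when the homotopy class of the drawing is prescribed, which is not the case
here. When nothing is prescribed, Houdaigoui and Kawarabayashi \cite{HK} bound
the excluded minors for genus $g$ by $g^{2+o(1)}$. Our bounds involve $l$, and
do not bear on that problem.

\section{Review of the genus of a pair of permutations}

\head{2.1 Notations.} $1^o$ Throughout, $X$ is a set of $n$ points and $\gamma$
is a permutation of $X$ with $l$ orbits, of sizes $p_1,\ldots,p_l$. These
orbits are called {\em circles}. For a permutation $\tau$ of $X$ we write
$\#(\tau)$ for the number of its orbits, and we put $\|\tau\|=n-\#(\tau)$.
Multiplying $\tau$ by a transposition $(x,y)$ splits an orbit if $x,y$ are in
the same orbit, and unites two orbits otherwise.

$2^o$ For $B\subset X$, the induced permutation $\tau|B$ is obtained by erasing
the points outside $B$ from the cycle notation of $\tau$. For a partition
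$\pi$, the blocks of $\pi|B$ are the non-empty intersections of $B$ with blocks
of $\pi$. We abbreviate $X\setminus\{x\}$ as $X-x$.

$3^o$ The symbol $\vee$ denotes the join of partitions, a permutation standing
for its partition into orbits. Thus $\#(\tau\vee\gamma)$ counts the joint
orbits of $\tau$ and $\gamma$.

\head{2.2 Review} {\em of the genus.} The genus of the pair $(\tau,\gamma)$ is
defined by
\begin{equation}\label{genus}
\#(\tau)+\#(\tau^{-1}\gamma)+\#(\gamma)
= n+2\,\#(\tau\vee\gamma)-2\,\gen(\tau,\gamma).
\end{equation}
It is a non-negative integer (see \cite[Chapter 1]{LZ}, and
\cite[(2.10)]{MN}). It is symmetric in $\tau$ and $\gamma$, and additive over
joint orbits. The {\em geodesic condition} of \cite[Section 8]{MN} is the
equality $\gen(\tau,\gamma)=0$. We write $\gen(\tau)$ for $\gen(\tau,\gamma)$
and $\gen(\tau|B)$ for $\gen(\tau|B,\gamma|B)$.

The non-negativity of the genus says that any two permutations $\sigma,\phi$ of
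$X$ satisfy
\begin{equation}\label{ineq}
\#(\sigma\phi)\ \le\ \|\sigma\|-\#(\phi)+2\,\#(\sigma\vee\phi).
\end{equation}

\head{2.3 Review} {\em of the associated graph.} For a partition $\pi$ of $X$,
let $\Gamma=\Gamma(\pi,\gamma)$ be the bipartite multigraph with a white vertex
for every circle and a black vertex for every block. Its edges are the points
$x\in X$, and $x$ joins the circle and the block that contain it. Passing to
$B\subset X$ means taking the subgraph formed by the edges in $B$.

Suppose that the blocks are the orbits of $\tau$. We order the edges cyclically
by $\gamma$ at white vertices and by $\tau^{-1}$ at black ones. This embeds each
component of $\Gamma$ cellularly in a closed oriented surface. The faces
correspond to the orbits of $\tau^{-1}\gamma$, which we therefore also call
{\em faces}, and $\gen(\tau)$ is the sum of the genera of the surfaces
\cite{LZ}, \cite{MT}. One recovers the pictures of \cite{MN} by enlarging the
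white vertices to holes.

We note a special case. If $\phi$ is an involution without fixed points,
consider the graph with half-edges $X$, whose vertices are the orbits of
$\sigma$ and whose edges are the orbits of $\phi$. Equality holds in
\eqref{ineq} exactly when this graph has a plane embedding with the cyclic
orders given by $\sigma$.

\medskip

The next lemma is the familiar rule for deleting an edge from a map.

\head{2.4 Lemma.} $1^o$ Let $x\ne y$ be in the same orbit of $\tau$, and let
$\tau'=\tau\cdot(x,y)$. If $x,y$ are in the same face of $\tau$ and in the same
joint orbit of $\tau'$ and $\gamma$, then $\gen(\tau')=\gen(\tau)-1$. Otherwise
$\gen(\tau')=\gen(\tau)$.

$2^o$ If $x$ is not a bridge of $\Gamma$, and $x$ and $\tau^{-1}(x)$ are in the
same face, then $\gen(\tau|X-x)=\gen(\tau)-1$. Otherwise
$\gen(\tau|X-x)=\gen(\tau)$.

\head{Proof.} $1^o$ We have $\#(\tau')=\#(\tau)+1$ and
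$\tau'^{-1}\gamma=(x,y)\tau^{-1}\gamma$. The joint orbits of $\tau,\gamma$ come
from those of $\tau',\gamma$ by uniting the one of $x$ with the one of $y$. If
$x,y$ are in different faces of $\tau$, then these faces are united, so $x,y$
stay in one joint orbit and the genus does not change. If they are in the same
face, then the left side of \eqref{genus} grows by $2$. In that case either a
joint orbit splits or the genus drops by one.

$2^o$ Suppose first that $\tau(x)=x$, so that $x$ is a bridge. If
$\gamma(x)=x$, we are removing a joint orbit of genus zero. If not, the deletion
lowers $n$ and $\#(\tau)$ by one, erases $x$ from a face with at least two
points, and changes no other term of \eqref{genus}. If $\tau(x)\ne x$, apply
$1^o$ with $y=\tau^{-1}(x)$. The permutation $\tau'$ fixes $x$ and induces
$\tau|X-x$. Moreover, $x,y$ are in one joint orbit of $\tau',\gamma$ exactly
when $x$ is not a bridge.\QED

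\section{Localized conditions for permutations}

\head{3.1 Definition and Remark.} A pair $(\tau,\gamma)$ on a non-empty set is
{\em critical} if the deletion of any one point lowers its genus. By Lemma 2.4,
if $g\ge1$ and $B$ is minimal with $\gen(\tau|B)\ge g$, then
$(\tau|B,\gamma|B)$ is critical of genus $g$.

The points $x$ and $\tau^{-1}(x)$ share a face for every $x$ if and only if the
faces are $\tau$-invariant, that is, if and only if they are the joint orbits.
Hence {\em a pair is critical if and only if $\Gamma$ has no bridge and every
component of $\Gamma$ has exactly one face.}

\head{3.2 Theorem.} Let $g\ge1$.

$1^o$ A permutation $\tau$ has $\gen(\tau)\ge g$ if and only if
$\gen(\tau|B)=g$ for a set $B$ which has at most $2l+4g-2$ points and meets at
most $l+2g-1$ orbits of $\tau$.

$2^o$ Suppose that all $p_i\ge2$ and that $n\ge 2l+4g-2$. Then there is a
product $\tau$ of $l+2g-1$ disjoint transpositions such that $\gen(\tau)=g$,
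and such that every $B$ with $\gen(\tau|B)=g$ contains all the $2l+4g-2$ points
moved by $\tau$.

\head{Proof.} $1^o$ The genus does not increase on passing to a subset, which
gives one direction. For the other, take $B$ as in 3.1. Suppose that $B$ meets
$b$ orbits and $l'\le l$ circles, and that its graph has $c\ge1$ components.
There are $c$ faces, so \eqref{genus} gives $|B|=b+l'+2g-c$. There are no
bridges, so $|B|\ge2b$. It follows that $b\le l+2g-1$, and then that
$|B|\le2l+4g-2$.

$2^o$ Choose $2\le q_i\le p_i$ with $\sum q_i=2l+4g-2$. Take a plane tree whose
inner vertices are white, form a path, and have degrees $q_1,\ldots,q_l$. It has
$4g$ leaves, which we label by $\Z/4g\Z$ in their cyclic order. Identify leaf
$i$ with leaf $i+2g$ to form a black vertex, and put a black vertex in the
middle of each of the $l-1$ inner edges. This is the graph of a pair in which
$\tau$ consists of $l+2g-1$ transpositions.

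Contracting the inner path shows that the faces correspond to the orbits of
$i\mapsto i+2g+1$ on $\Z/4g\Z$. Since $2g+1$ is prime to $4g$ there is one face,
and the genus is $g$. The edges at the former leaves clearly lie on cycles. An
inner edge of the tree divides the leaves into two non-empty cyclic intervals.
Neither is invariant under $i\mapsto i+2g$, so this edge lies on a cycle too.
The pair is therefore critical. Finally we add $p_i-q_i$ fixed points of $\tau$
on the $i$-th circle. By Lemma 2.4 they have no effect on any genus.\QED

\head{3.3 Definition.} The {\em basic crossing patterns} are the following five
pairs.
\[
\begin{array}{lll}
\mbox{(MC-1)}\quad & \gamma=(a,b,c,d), & \tau=(a,c)(b,d);\\
\mbox{(MC-2)} & \gamma=(a,c)(b,d), & \tau=(a,b,c,d);\\
\mbox{(MC-3)} & \gamma=(a,b,c), & \tau=(a,c,b);\\
\mbox{(MC-4)} & \gamma=(a,b,c)(d,e,f), & \tau=(a,d)(b,e)(c,f);\\
\mbox{(MC-5)} & \gamma=(a,d)(b,e)(c,f),\quad & \tau=(a,b,c)(d,e,f).
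\end{array}
\]
To {\em stretch} a pair at a point $x$, we replace $x$ by three new points
$x',y,x''$. In $\gamma$ we write $x'$ for $x$ and append the cycle $(y,x'')$. In
$\tau$ we write $x''$ for $x$ and append the cycle $(x',y)$. A {\em crossing
pattern} is a pair obtained from a basic one by zero or more stretchings, up to
renaming the points.

We denote by $\smanc$ the set of permutations $\tau$ of $X$ such that no pair
$(\tau|B,\gamma|B)$ is a crossing pattern. Every stretching adds a circle, so
for a given $l$ there are only finitely many patterns to avoid.

\head{3.4 Theorem.} The crossing patterns are exactly the critical pairs of
genus one. Consequently $\tau\in\smanc$ if and only if
\[
\#(\tau)+\#(\tau^{-1}\gamma)=p_1+\cdots+p_l-l+2\,\#(\tau\vee\gamma).
\]
A pattern on at most $l$ circles has at most $2l+2$ points and $l+1$ orbits,
and no pattern properly contains another.

\head{Proof.} In a critical pair every component contains a cycle and has one
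face, so by \eqref{genus} it has positive genus. Thus the critical pairs of
genus one are those whose graph is connected and bridgeless, has one face, and
has one more edge than it has vertices. In such a graph all degrees are at least
$2$ and $\sum_v(\deg v-2)=2$. So the graph is either a {\em figure eight} (two
cycles with exactly one common vertex) or a {\em theta} (three internally
disjoint paths with the same two ends).

A figure eight has one face if its two cycles alternate at the common vertex,
and three faces otherwise. A theta has one face if its paths come in the same
cyclic order at both ends, and three faces otherwise.

Stretching replaces an edge of $\Gamma$ by a path of length three. Since
$\Gamma$ is bipartite, we can undo stretchings until each cycle of the figure
eight has length two, or each path of the theta has length one or two. What
remains is determined by the colours of the branch vertices. The figure eight
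gives (MC-1) or (MC-2), according as its centre is white or black. The theta
gives (MC-3), (MC-4) or (MC-5), according as its ends have different colours,
are both white, or are both black. This proves the first assertion. The others
follow from 3.1 and Theorem 3.2.\QED

\head{3.5 Remarks.} $1^o$ Six patterns fit on two circles. In the notation of
\cite{MN}, (MC-1), (MC-2) and (MC-3) are (AC-1), (ANS-2) and (ANS-1). The
stretching of (MC-3) is $\gamma=(a,b,x)(c,y)$, $\tau=(a,c,b)(x,y)$, a case of
(AC-2). The stretching of (MC-1) and the pattern (MC-4) can be written as
\begin{equation}\label{ac3}
\tau=(a,c)(b,d)(x,y),\quad\mbox{with}\quad
\gamma=(a,b,c,x)(d,y)\quad\mbox{or}\quad\gamma=(a,b,x)(c,d,y),
\end{equation}
and are cases of (AC-3).

$2^o$ In the formula of \cite[Proposition 9.3]{MN} for the $l$-th cumulant of
normalized traces of words in $N\times N$ Wishart matrices, the term indexed by
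$\tau$ has order $N^{2-2l-2\gen(\tau)}$. So the terms of order $N^{2-2l}$ are
those which avoid the patterns of Definition 3.3.

\medskip

We next compare with the disc. Let $X=\{1,\ldots,n\}$, let the cycles
$\gamma_1,\ldots,\gamma_l$ of $\gamma$ run increasingly through consecutive
intervals, and put $\gamma_o=(1,\ldots,n)$. Let $\mathcal D$ be the set of
conjugates of disc non-crossing permutations by elements of the group generated
by $\gamma_1,\ldots,\gamma_l$. For $l=2$ this is the set of all annular
non-crossing permutations \cite[Theorem 5.1]{MN}, and
\cite[Problem 8.5.1]{MN} asks whether the same holds for all $l$.

\head{3.6 Proposition.} We have $\mathcal D\subset\smanc$. The inclusion is
strict whenever $l\ge3$.

\head{Proof.} A disc non-crossing $\tau$ has $\gen(\tau,\gamma_o)=0$. One gets
$\gamma$ from $\gamma_o$ by multiplying with $l-1$ transpositions, each of which
splits an orbit. Lemma 2.4.1, with the roles of the two permutations exchanged,
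gives $\gen(\tau,\gamma)=0$. Conjugating $\tau$ by a permutation which commutes
with $\gamma$ preserves this.

Now take $a,b,c$ on the first, second and third circle. The graph of the
$3$-cycle $(a,c,b)$ is a forest, so its genus is zero. All its conjugates under
the group have the form $(a',c',b')$ with $a'<b'<c'$, and none of them is disc
non-crossing.\QED

\section{Localized conditions for partitions}

\head{4.1 Definitions.} An {\em ordering} of a partition $\pi$ of $X$ is a
permutation whose orbits are the blocks of $\pi$. We put
\[
\gen(\pi)=\min\{\gen(\tau)\ :\ \tau\mbox{ is an ordering of }\pi\},
\]
and call an ordering {\em optimal} if it attains the minimum. By \eqref{genus},
the optimal orderings are those with the largest number of faces. The set of
partitions of genus zero is denoted by $\nmanc$; for $l=2$ this agrees with
\cite[Definition 4.2]{MN}. (For $l=1$ the name ``genus of a partition'' is also
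used for the genus of the increasing ordering \cite{CH}. That notion is covered
by Theorem 3.2.)

Every ordering of $\pi|B$ is induced by an ordering of $\pi$. So by Lemma 2.4,
deleting a point lowers $\gen(\pi)$ by zero or one. In the latter case we call
the point {\em essential}. An essential point is not a bridge of $\Gamma$. The
pair $(\pi,\gamma)$ is {\em critical} if $X\ne\emptyset$ and all its points are
essential. In particular, a critical partition has no singleton blocks.

\head{4.2 Theorem.} Let $g\ge1$. A partition $\pi$ has $\gen(\pi)\ge g$ if and
only if $\gen(\pi|B)=g$ for a set $B$ which meets at most $l+2g-1$ blocks of
$\pi$ and has at most $4l+8g-6$ points. Under the hypotheses of Theorem 3.2.2
the number $l+2g-1$ cannot be lowered.

\medskip

The proof sets two lemmas against each other. The first says that a critical
partition has many optimal orderings. The second says that when there are many
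faces, all the optimal orderings have something in common.

\head{4.3 Lemma.} Let $(\pi,\gamma)$ be critical, and let $x\ne y$ be in the
same block. There is an optimal ordering $\tau$ such that $\tau(y)=x$ and such
that $x,y$ are in the same face of $\tau$.

\head{4.4 Lemma.} Let $\pi$ have $b$ blocks, none of them a singleton, and let
$F$ be the number of faces of its optimal orderings. There is a partition $\Q$
of $X$, with at least $F-(n-2b)$ classes, such that every face of every optimal
ordering is contained in a class of $\Q$.

\head{Proof of Theorem 4.2} {\em (assuming the lemmas).} A minimal set $B$ with
$\gen(\pi|B)\ge g$ gives a critical pair of genus $g$ on at most $l$ circles. So
it is enough to bound $b$ and $n$ when $(\pi,\gamma)$ itself is critical of
genus $g$. Let $c$ be the number of components of $\Gamma$. Then
\begin{equation}\label{euler}
n=b+F+l+2g-2c.
\end{equation}
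Take $\Q$ as in Lemma 4.4. By Lemma 4.3 every block lies in a class of $\Q$. For
an optimal $\tau$, the classes are thus invariant under both $\tau$ and
$\tau^{-1}\gamma$, so there are at most $c$ of them. Hence $F\le c+n-2b$, and
\eqref{euler} gives
\[
b\le l+2g-c\le l+2g-1.
\]

Next, no face of an ordering $\tau$ is a singleton $\{y\}$. Otherwise
$x:=\gamma(y)=\tau(y)$ would be another point of the block of $y$. The ordering
given by Lemma 4.3 would then have $\{y\}$ as a face too, although the face of
$y$ contains $x$. So $F\le n/2$, and \eqref{euler} gives
$n\le2(b+l+2g-2)\le4l+8g-6$.

The last assertion follows from Theorem 3.2.2, since a partition into pairs and
singletons has only one ordering.\QED

\head{Proof of Lemma 4.3.} Take an optimal ordering of $\pi|X-x$, and insert $x$
after $y$ in its cycle. The resulting $\tau$ has
$\gen(\tau)\ge\gen(\pi)>\gen(\tau|X-x)$. By Lemma 2.4.2 the two outer terms
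differ by one, so $\tau$ is optimal, and $x$ shares a face with
$\tau^{-1}(x)=y$.\QED

\head{Proof of Lemma 4.4.} Fix an optimal ordering $\tau$. For a set $A$ of
blocks, let $\Q_A$ be the finest partition of $X$ in which every face of $\tau$
and every block in $A$ lies within a class. Put
\[
w(A)=\sum_{V\in A}(|V|-2).
\]
Among the sets $A$ which maximize $\#(\Q_A)+w(A)$, choose one that is maximal
under inclusion, and let $\Q=\Q_A$. Comparison with the empty set gives
$\#(\Q)\ge F-w(A)\ge F-(n-2b)$. For every non-empty set $T$ of blocks outside
$A$, the choice of $A$ gives
\begin{equation}\label{sparse}
\#(\Q)-\#(\Q_{A\cup T})>w(T).
\end{equation}

Let $\tau'$ be any optimal ordering. Let $\tau''$ be the ordering which agrees
with $\tau'$ on the blocks in $A$ and with $\tau$ on the other blocks, and put
$\phi=\tau''^{-1}\gamma$. Since $\phi=(\tau''^{-1}\tau)(\tau^{-1}\gamma)$ and
both factors preserve the classes of $\Q$, every orbit of $\phi$ lies in a class
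of $\Q$. It therefore suffices to show that $\tau'=\tau''$.

Suppose not, and let $T$ be the set of blocks on which they differ. Put
$\sigma=\tau'^{-1}\tau''$, so that $\tau'^{-1}\gamma=\sigma\phi$. On a block in
$T$, $\sigma$ is a non-trivial even permutation, being a quotient of two
different cycles of the same length. Elsewhere it is the identity. Hence
$\|\sigma\|\ge2|T|$.

We pass from $\Q\vee\sigma$ to $\Q_{A\cup T}$ by uniting the orbits of $\sigma$
inside each $V\in T$. This lowers the number of classes by at most
\[
\sum_{V\in T}\bigl(\#(\sigma|V)-1\bigr)=w(T)+|T|-\|\sigma\|.
\]
Together with \eqref{sparse}, this gives
\[
\#(\Q)-\#(\Q\vee\sigma)>\|\sigma\|-|T|\ge\|\sigma\|/2.
\]
Now form the joins $\Q\vee\sigma$ and $\phi\vee\sigma$ by imposing the relations
$x\sim\sigma(x)$ one at a time. As the orbits of $\phi$ refine $\Q$, a step
which unites two classes in the first process also does so in the second. Thus
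$\#(\phi)-\#(\phi\vee\sigma)>\|\sigma\|/2$, and \eqref{ineq} yields
\[
\#(\sigma\phi)\le\#(\phi)+\|\sigma\|-2\bigl(\#(\phi)-\#(\phi\vee\sigma)\bigr)
<\#(\phi).
\]
So $\tau'$ has fewer faces than $\tau''$, which contradicts its optimality.\QED

\section{Multi-annular non-crossing partitions}

For $g=1$ the critical partitions can be listed.

\head{5.1 Definition.} A {\em crossing pattern for partitions} is a pair
$(\pi,\gamma)$ whose graph, with the cyclic orders given by $\gamma$ at the
white vertices, is one of the following.

(P-1) A figure eight with white centre, at which the two cycles alternate.

(P-2) A theta with white ends, whose paths have the same cyclic order at both
ends.

(P-3) A subdivision of $K_5$ whose branch vertices are all black.

(P-4) A subdivision of $K_{3,3}$ with at most two white branch vertices. If
there are two, they are on the same side, and they give opposite cyclic orders
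to the three branch vertices of the other side.

Thus (P-1) and (P-2) are the matchings obtained from (MC-1) and (MC-4) by zero
or more stretchings.

\head{5.2 Theorem.} The critical pairs $(\pi,\gamma)$ of genus one are exactly
the patterns (P-1)--(P-4). So $\pi\in\nmanc$ if and only if no pair
$(\pi|B,\gamma|B)$ is such a pattern. A pattern on at most $l$ circles has at
most $2l+2$ points and $l+1$ blocks, and both bounds are attained.

\head{Proof.} Call a graph with prescribed cyclic orders at its white vertices
{\em good} if it embeds in the oriented sphere with these orders. By 2.3,
$\gen(\pi)=0$ means that $\Gamma$ is good. The critical pairs of genus one are
those for which $\Gamma$ is not good but all its proper subgraphs are. By
Theorem 3.4, (P-1) and (P-2) are among them.

Let $\Gamma$ be any other such graph. It is connected and bridgeless, it is not
a cycle, and it contains neither (P-1) nor (P-2). In Steps 1--3 we show that the
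underlying abstract graph is not planar.

\smallskip
{\em Step 1: there is no cut vertex.} Suppose $v$ is one. Sort the edges at $v$
according to the component of $\Gamma-v$ to which they lead. Two edges in the
same class lie on a cycle through that component. If $v$ is white, the absence
of (P-1) shows that the classes form a non-crossing partition of the edges at
$v$, so we can choose a class which is a cyclic interval. If $v$ is black, choose
any class. Let $\Gamma_1$ consist of the chosen component and its edges to $v$,
and let $\Gamma_2$ consist of the other edges. A good embedding of $\Gamma_1$
can be inserted in the appropriate angle at $v$ of a good embedding of
$\Gamma_2$. This makes $\Gamma$ good, a contradiction.

Vertices of degree two impose no condition, and we suppress them. We obtain a
loopless multigraph $G$, without cut vertex and with minimum degree at least
three.

\smallskip
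{\em Step 2: $G$ is simple and $3$-connected.} If $G$ has two vertices and one
is black, then $G$ is good. If both are white, the absence of (P-2) shows that
their cyclic orders are opposite on every three edges. The two orders are then
opposite, and again $G$ is good. So $G$ has at least three vertices.

Suppose that $u,v$ form a separating pair or are joined by parallel edges. Let
$C$ be a component of $G-\{u,v\}$, let $G_1$ be formed by the edges meeting $C$,
and let $G_2$ be formed by the other edges. Every component of $G-\{u,v\}$ is
adjacent to both $u$ and $v$. Hence $G_i$ contains a path $P_i$ from $u$ to $v$,
and $G_2-u$ is connected. Also $G_i\ne P_i$, since $G_i$ has a vertex of degree
at least three or has parallel edges.

Any two edges of $G_1$ at $u$ lie on a cycle with vertices in $C\cup\{u\}$, and
any two edges of $G_2$ at $u$ lie on a cycle of $G_2$. These cycles meet only at
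$u$. So if $u$ is white, the edges of $G_1$ form an interval at $u$ (this is the
interval argument of \cite[Section 3]{JKR}). The same holds at $v$. Take good
embeddings of the proper subgraphs $G_1\cup P_2$ and $G_2\cup P_1$. Cut out thin
discs around the interiors of $P_2$ and $P_1$, with $u,v$ on their boundaries,
and glue the two remaining discs, respecting orientations. By the interval
property the result is a good embedding of $G$, a contradiction.

\smallskip
{\em Step 3: $G$ is not planar.} Suppose that $G$ has a plane embedding, and let
$v$ be a white vertex. As $G-v$ is $2$-connected, its face containing $v$ is
bounded by a cycle, which passes through all the neighbours of $v$. Let $a,b$ be
edges at $v$ that are consecutive in the embedding, and let $c,d$ be two other
edges at $v$. Two disjoint arcs of this cycle complete $a,b$ and $c,d$ to a
figure eight. Since (P-1) does not occur, $a,b$ do not separate $c,d$ in the
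prescribed order. So $a,b$ are neighbours in that order too. The prescribed
order at $v$ is therefore the order of the embedding or its reverse.

Suppose that the first case occurs at $v$ and the second at $v'$. By Menger's
theorem there is a theta with ends $v,v'$. In a plane embedding its paths have
opposite cyclic orders at the two ends, so with the prescribed orders it is
(P-2). Hence only one case occurs, and the embedding or its mirror image is
good, a contradiction.

\smallskip
{\em Step 4: the colours.} By Kuratowski's theorem and minimality, $G$ is $K_5$
or $K_{3,3}$. If $K_5$ had a white vertex $v$ with neighbours $a,b,c,d$ in this
order, the triangles $vac$ and $vbd$ would form (P-1). So in this case we have
(P-3).

Let $K_{3,3}$ have sides $u_1,u_2,u_3$ and $v_1,v_2,v_3$. Suppose that $u_1$ and
$v_1$ are white. Consider the theta with paths $u_1v_1$, $u_1v_2u_2v_1$,
$u_1v_3u_3v_1$, and the one obtained from it by exchanging $u_2$ and $u_3$. The
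exchange keeps the order of the paths at $u_1$ and reverses it at $v_1$, so one
of the two is (P-2). Thus all the white vertices are on one side. Any two of them
order the other side oppositely, again because (P-2) is absent. So there are at
most two, and we have (P-4).

\smallskip
Conversely, (P-3) and (P-4) are not good, and their proper subgraphs are planar.
If such a subgraph were not good, it would contain (P-1) or (P-2), by Steps
1--3. But there is no white vertex of degree four. A theta with white ends can
only consist of the three direct paths between the two white branch vertices of
(P-4), and this theta is not (P-2). So (P-3) and (P-4) are critical.

Finally, the number of points is the sum of the white degrees. In every pattern
these all equal $2$, except for one $4$ or at most two $3$'s. This gives the
bound $2l+2$. Blocks have at least two points, which gives $l+1$. Both are
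attained by (P-1).\QED

\head{5.3 Corollary.} If $l\le4$, a partition is non-crossing if and only if it
avoids the matchings (P-1) and (P-2). In particular, $NC_{ann}(p,q)$ consists of
the partitions which avoid the conditions (AC-1) and (AC-3) of \cite{MN}.

\head{Proof.} An edge of $K_5$ or $K_{3,3}$ with two black ends must be
subdivided by a white vertex. So (P-3) needs at least $10$ circles. Likewise
(P-4) needs at least $9$, $7$ or $5$, according as it has $0$, $1$ or $2$ white
branch vertices. For $l=2$ the remaining patterns are (AC-1) and the two cases
\eqref{ac3} of (AC-3). Conversely, (AC-1) and (AC-3) depend only on the
partition into orbits, and they exclude it from $NC_{ann}(p,q)$ by the definition
in \cite{MN}.\QED

\medskip

The condition (AC-2), singled out in \cite[Remark 4.3.1]{MN} as the obstacle to
a definition in terms of partitions, can thus be left out.

\section{Large critical partitions in high genus}

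Let $N(l,g)$ be the largest number of points in a critical pair $(\pi,\gamma)$
of genus $g$ with at most $l$ circles. This is the best possible bound for $|B|$
in Theorem 4.2. We have shown that
\[
2l+4g-2\ \le\ N(l,g)\ \le\ 4l+8g-6,
\]
and that the lower bound is exact for $g=1$. In high genus it is the upper bound
which is close to the truth.

\head{6.1 Theorem.} For every $\varepsilon>0$ there is $g_0$ such that
\[
N(l,g)\ge(1-\varepsilon)(4l+8g)\quad\mbox{whenever } g\ge g_0
\mbox{ and } 1\le l\le2g.
\]

We need a construction, and two ways of adjusting its parameters. A pair is
called {\em connected} if its graph $\Gamma$ is.

\head{6.2 Lemma.} For all integers $h,q\ge2$ there are $k\ge1$ and a connected
pair $(\pi,\gamma)$ with at least $4k$ essential points, whose genus $g$ and
number of circles $l$ satisfy
\[
l+2g=k+6k/h,\qquad |l-k/q|\le8k/h.
\]

\head{6.3 Lemma.} $1^o$ $N(l+l'-1,g+g')\ge N(l,g)+N(l',g')$.

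$2^o$ If a connected pair of genus $g$ with $l$ circles has $e\ge1$ essential
points, then $N(l,g)\ge e$ and $N(1,g+l-1)\ge e$.

\head{Proof of Theorem 6.1} {\em (assuming the lemmas).} Fix $0<\delta<1$ and
take $h$ large. The two lemmas with $q=2$ give $l_1,g_1$ such that
\[
N(l_1,g_1)\ge(1-\delta)(4l_1+8g_1),\qquad l_1\ge2(1-\delta)g_1.
\]
For $q=h$ the pair of Lemma 6.2 has at most $9k/h$ circles. So Lemma 6.3.2 gives
$g_2$ with $8g_2\le4k(1+15/h)$ and $N(1,g_2)\ge4k\ge(1-\delta)8g_2$.

Given $1\le l\le2g$, put
\[
s=\lfloor\min\{(l-1)/l_1,\ g/g_1\}\rfloor,\qquad
t=\lfloor(g-sg_1)/g_2\rfloor.
\]
Then $sl_1\ge(1-\delta)l-l_1-1$. By Lemma 6.3.1 we can combine $s$ pairs of the
first kind, $t$ pairs of the second kind, and $g-sg_1-tg_2$ copies of (MC-1). The
result has at most $sl_1+1\le l$ circles. Therefore
\[
N(l,g)\ge(1-\delta)(4sl_1+8g-8g_2)\ge(1-\delta)^2(4l+8g)-C,
\]
where $C$ depends only on $\delta$.\QED

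\head{Proof of Lemma 6.3.} $1^o$ Take two critical pairs on disjoint sets, and
concatenate a circle of the first with a circle of the second. Undoing the
concatenation splits a joint orbit. So by Lemma 2.4.1, with the roles of $\tau$
and $\gamma$ exchanged, the genus of any ordering is the sum of the genera of its
two parts. The same holds after one point is deleted. The new pair is thus
critical of genus $g+g'$.

$2^o$ A minimal subset of genus $g$ is critical and contains all the essential
points, so $N(l,g)\ge e$. If $l\ge2$, let $\gamma'$ be obtained by inserting new
points $y,z$ in two different circles. Add the block $\{y,z\}$ to $\pi$, and put
$\tilde\gamma=(y,z)\gamma'$, which has $l-1$ orbits. The orderings of the new
partition are $\tilde\tau=(y,z)\tau$, where $\tau$ is an ordering of $\pi$
extended to fix $y$ and $z$. The permutation
$\tilde\tau^{-1}\tilde\gamma=\tau^{-1}\gamma'$ has as many orbits as
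$\tau^{-1}\gamma$. By \eqref{genus}, the new pair, which is connected, has genus
$g+1$. An essential point $x$ is not a bridge, so the same computation applies on
$X-x$ and shows that $x$ is still essential. We repeat this step $l-1$
times.\QED

\head{Proof of Lemma 6.2.} {\em Step 1: the construction.} We build a graph $H$,
starting from the mod $q$ voltage cover (cf.\ \cite{GT}) of a square grid. Let
$\mathcal E$ be the edge set of the grid $\{1,\ldots,h\}^2$, and let
$\Lambda=(\Z/q\Z)^{\mathcal E}$, with basis vectors $1_e$. The {\em nodes} are
the $k=h^2|\Lambda|$ pairs $(p,\xi)$, with $p$ in the grid and $\xi\in\Lambda$.
Each node has four half-edges, labelled E, N, W, S. If the edge $e$ leads east
from $p$ to $p'$, we join the half-edge E of $(p,\xi)$ to the half-edge W of
$(p',\xi+1_e)$. Edges leading north join N to S in the same way.

Each row and each column of the grid lifts to $|\Lambda|$ disjoint paths, which
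we call {\em lines}. There are $m=2k/h$ lines, and each has an unmatched
half-edge at both ends. For every line $L$ we add a vertex, its {\em switch},
with half-edges $s_L^0,s_L^+,s_L^-$, and we join $s_L^+$ and $s_L^-$ to the two
ends of $L$. Lastly we add one vertex of degree $m$, the {\em hub}, joined by a
{\em spoke} to every $s_L^0$. This completes $H$. Counting the two end edges,
every line has $h+1$ edges, so $H$ has $2k+m$ line edges and $m$ spokes.

Let $X$ be the set of the $4k+4m$ half-edges. Let $\pi$ be the partition of $X$
into the $k+m+1$ vertices of $H$, and let $\alpha$ be the involution exchanging
the two halves of each edge. Let $\beta$ act as $(\mathrm{E,N,W,S})$ at each
node, as $(s_L^+,s_L^-)$ at each switch, and as the identity at the hub. We put
\[
\gamma=\beta\alpha .
\]
Since $\pi\vee\gamma=\pi\vee\alpha$ and $H$ is connected, $(\pi,\gamma)$ is
connected.

The permutation $\gamma$ crosses an edge and then makes a quarter turn. So a
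circle which meets neither a switch nor the hub projects onto a unit square of
the grid. It closes up after $q$ turns around the square, and so has $4q$ points.
There are $(h-1)^2|\Lambda|/q$ such circles, and at most $4m$ others. This gives
$|l-k/q|\le8k/h$.

\smallskip
{\em Step 2: every ordering has at most $2k+1$ faces.} For an ordering $\tau$
put $\sigma=\tau^{-1}\beta$, so that $\tau^{-1}\gamma=\sigma\alpha$. Choosing
$\tau$ amounts to choosing $\sigma$ independently at every vertex of $H$, from the
following possibilities.
\begin{itemize}
\item At the hub: any cyclic permutation.
\item At a switch: $(s_L^0,s_L^+)$ or $(s_L^0,s_L^-)$.
\item At a node: the identity, or $\beta^2=(\mathrm{E,W})(\mathrm{N,S})$, or one
of four $3$-cycles, one on each set of three half-edges.
\end{itemize}
For the last item, note that for each half-edge $x$ of the node exactly one
$4$-cycle $\tau\ne\beta$ has $\tau(x)=\beta(x)$, and then $\sigma$ is a $3$-cycle
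fixing $x$. The two remaining $4$-cycles are $\beta^{\pm1}$.

Call a node {\em active} if $\sigma$ is not the identity there, and let $a$ be
the number of active nodes. Then $\|\sigma\|=2a+2m-1$. At an active node, some
orbit of $\sigma$ contains two opposite half-edges, and so links two consecutive
edges of a line. Choose one such link at each active node. These links group the
line edges into $2k+m-a$ classes, each contained in one line. The switches and the
hub then unite all the spokes with one class from each line. Hence
$\#(\sigma\vee\alpha)\le2k+1-a$, and \eqref{ineq} gives
\begin{equation}\label{faces}
\#(\sigma\alpha)\le(2a+2m-1)-(2k+2m)+2(2k+1-a)=2k+1.
\end{equation}

{\em Step 3: an optimal ordering for each half-edge of a node.} Fix a node $v$
and a half-edge $x$ at $v$, and put $y=\beta^{-1}(x)$. The directions of $x$ and
$y$ are perpendicular; we call these two directions {\em forward}. Consider the
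paths through nodes which start at $v$ and only move forward. Along such a path
the coordinate $\xi$ changes by a vector whose support is the edge set of the
projected path. Different paths therefore end at different nodes. So these paths
form a tree $R$ rooted at $v$, which contains every edge leading forward from one
of its nodes to another node. Let $a$ be the number of edges of $R$.

At each node of $R$ other than $v$, let $\sigma$ be the available $3$-cycle on the
two forward half-edges and the half-edge towards the root. At $v$ and at the nodes
outside $R$, let $\sigma$ be the identity. At the switch of $L$, let $\sigma$ link
the spoke to the forward end edge of $L$. The choice at the hub is made below.

Put $\sigma'=(x,y)\sigma$. Let $H'$ be the graph whose vertices are the orbits of
$\sigma'$ and whose edges are those of $\alpha$. The component of the hub in $H'$
consists of the $m$ spokes, the $m$ forward end edges, and the $a$ edges of $R$.
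Every other component is a single edge. Hence
\[
\#(\sigma'\vee\alpha)=2k+1-a,\qquad\|\sigma'\|=2a+2m.
\]
Removing the hub from $H'$ leaves a forest, in which the neighbours of the hub are
leaves. Embed this forest in the plane, with the cyclic orders given by $\sigma'$.
Its complement is connected, so we can place the hub there and draw the spokes
without crossings. We define $\sigma$ at the hub to be the resulting cyclic order.
By 2.3, equality holds in \eqref{ineq} for $\sigma'$ and $\alpha$, and this gives
$\#(\sigma'\alpha)=2k+2$.

Now $\sigma\alpha=(x,y)\sigma'\alpha$. In view of \eqref{faces}, it has exactly
$2k+1$ orbits, and $x,y$ are in the same one. So the corresponding ordering $\tau$
is optimal, and $x$ shares a face with $y=\tau^{-1}(x)$.

\smallskip
{\em Step 4: conclusion.} The point $x$ is not a bridge of $\Gamma$. Indeed, $x$
is on the same circle as $\beta\alpha(x)$, which is in the same block as
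$\alpha(x)$, which is on the same circle as $\beta(x)$, which is in the block of
$x$. None of these three points equals $x$. By Lemma 2.4.2 and Step 3, $x$ is
essential. This applies to all the $4k$ half-edges at nodes. Finally,
\eqref{genus} for an optimal ordering reads
\[
(k+m+1)+(2k+1)+l=4k+4m+2-2g,
\]
that is, $l+2g=k+3m=k+6k/h$.\QED

\head{6.4 Problem.} Theorems 5.2 and 6.1 leave open the behaviour of $N(l,g)$ when
$g\ge2$ and $l$ is much larger than $g$. Is there a constant $C$ such that
$N(l,g)\le2l+Cg$ for all $l$ and $g$? Taking $l=2g$ in Theorem 6.1 shows that $C$
would have to be at least $12$.

\end{document}
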